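\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Completeness of exponentials in non-convex domains]{Uniqueness sets with angular density for Laplace transforms:\\ completeness of exponentials in non-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

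\begin{abstract}
Let $\Lambda$ be a sequence with angular density $\Delta$, and let $G$ be an arbitrary simply connected domain. When $\Delta$ has no atoms, we find a geometric condition that is necessary and sufficient for the exponentials $e^{\lambda z}$, $\lambda\in\Lambda$, to be complete in $H(G)$, and we describe their closed span when they are not. When $\Delta$ has atoms, completeness need not be determined by $\Delta$ and $G$, but both results hold, with a refined condition, for almost every sequence of density $\Delta$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\subset\C$ be an open set whose complement in the Riemann sphere is connected, for instance a simply connected domain. We write $H(G)$ for the space of holomorphic functions in $G$ with locally uniform convergence, and $\mathcal L(G)$ for the space of Laplace transforms
$$F(\lambda)=\int e^{\lambda z}\,d\nu(z)$$
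of complex measures $\nu$ with compact support in $G$.

Let $\Lambda$ be a sequence of non-zero complex numbers without finite limit points; repetitions are allowed. By $\cP(\Lambda)$ we denote the linear span of the functions $z^ke^{\lambda z}$, where $\lambda\in\Lambda$ and $k$ is less than the multiplicity of $\lambda$. We call $\Lambda$ {\sf complete in $G$} if $\cP(\Lambda)$ is dense in $H(G)$. By the theorems of Hahn--Banach and Runge, this means that $\Lambda$ is a {\sf uniqueness set} for $\mathcal L(G)$.

A finite measure $\Delta$ on $\R/2\pi\mathbb Z$ is the {\sf angular density} of $\Lambda$ if
$$\lim_{r\to\infty}\frac{\#\{\lambda\in\Lambda:\ |\lambda|<r,\ \alpha<\arg\lambda<\beta\}}{r}=\Delta(\alpha,\beta)$$
whenever $\alpha$ and $\beta$ are not atoms of $\Delta$. The total mass of $\Delta$ is the {\sf density} of $\Lambda$.

For convex $G$, the space $\mathcal L(G)$ is defined by a growth restriction, and completeness of such sequences is decided by the Levin--Pfluger theory; see \cite[Chapter IV]{Levin} and \cite{AG}. For example, a disk gives the functions of exponential type less than its radius, and the critical radius is the circumradius of a convex set determined by $\Delta$. Kononova \cite{K1,K3} extended this geometric answer to entire functions of any order.

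For non-convex $G$, no growth restriction describes $\mathcal L(G)$. The classical result here is due to Leont'ev \cite{Leo55} and Levin \cite[Chapter IV]{Levin}: a positive sequence of density $D$ is complete in every curvilinear strip of vertical width $2\pi D$, and is incomplete in every domain that contains a closed vertical segment of length $2\pi D$. Galimov \cite{Gal} studied the zeros of an exponential polynomial in certain non-convex domains. Recent conditions for completeness are stated through the convex hull of $G$ \cite{KKM}. We are not aware of an earlier criterion for general domains. In this paper we obtain one.

Let $C$ be a {\sf convex body}, that is, a compact convex set with interior points. We put
$$h_C(\lambda)=\max_{z\in C}\re\lambda z,\qquad \Phi_C(\theta)=\{z\in C:\ \re(ze^{i\theta})=h_C(e^{i\theta})\}.$$
The {\sf face} $\Phi_C(\theta)$ is a point or a segment, with outer normal $e^{-i\theta}$. The {\sf length measure} $\ell_C$ assigns to a Borel set $E$ of directions the length of $\bigcup_{\theta\in E}\Phi_C(\theta)$.

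Given a compact set $K$, we call a point $z\in\partial C$ {\sf visible} if it can be joined to infinity by a path that avoids $K$ and meets $C$ only at $z$. The other points of $\partial C$ are {\sf hidden} by $K$. Points of $K\cap\partial C$ are hidden, but a hidden point may also lie far from $K$.

\begin{theorem}\label{T1}
Let $\Lambda$ have an angular density $\Delta$ without atoms. Then $\Lambda$ is incomplete in $G$ if and only if there are a convex body $C$ and a compact set $K\subset G$ such that $\ell_C\ge2\pi\Delta$ and every extreme point of $C$ is hidden by $K$.
\end{theorem}

For convex $G$, the condition says that $G$ contains a body $C$ with $\ell_C\ge 2\pi\Delta$, which is the classical answer. In general, $C$ only has to close the entrances of $G$ with flat pieces of its boundary; see Example \ref{stadium}.

If $\Delta$ has atoms, the arithmetic of $\Lambda$ matters (Example \ref{resonance}), as it does in Landau's example of a sparse sequence complete on large sets \cite{La1}. The next definition excludes this effect. We call a sequence $X\subset(0,\infty)$ of density $D>0$ {\sf almost universal} if the following holds for every finite union $S$ of closed intervals and every $\eps>0$.
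\begin{enumerate}[label=(\alph*)]
\item If $|S|>2\pi D$, there are a subsequence $X'\subset X$ having a density greater than $D-\eps$ and a constant $M$ such that all finite sums satisfy
$$\max_{x\in X'}|a_x|\le M\max_{y\in S}\Big|\sum_{x\in X'}a_xe^{ixy}\Big|.$$
\item If $|S|<2\pi D$, there are a sequence $X''\subset(0,\infty)$ having a density less than $\eps$ and a constant $M$ such that all bounded functions $f$ with spectrum in $S$ satisfy
$$\sup_{\R}|f|\le M\sup\{|f(x)|:\ x\in X\cup X''\cup(-\infty,0]\}.$$
\end{enumerate}
A sequence $\Lambda$ with angular density $\Delta$ is {\sf non-resonant} if, for every atom $\theta$ of $\Delta$, it contains $e^{i\theta}X$ with an almost universal $X$ of density $\Delta\{\theta\}$. If $\Delta$ has no atoms, this is no restriction.

Let $\ell_{C,K}(E)$ be the length of the hidden part of $\bigcup_{\theta\in E}\Phi_C(\theta)$. We call the pair $(C,K)$ {\sf admissible} for $\Delta$ if
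\begin{enumerate}
\item[(A1)] every extreme point of $C$ is hidden by $K$;
\item[(A2)] $\ell_{C,K}\ge2\pi\Delta$.
\end{enumerate}
Let $\Omega=\Omega(G,\Delta)$ be the union of the bodies $C$ over all admissible pairs with $K\subset G$. We shall see that $\Omega$ is open and convex. Let $\widetilde G$ be the union of the polynomial hulls of the compact subsets of $G\cup\Omega$.

\begin{theorem}\label{T2}
Let $\Lambda$ be a non-resonant sequence with angular density $\Delta$.
\begin{enumerate}
\item $\Lambda$ is complete in $G$ if and only if $\Omega$ is empty.
\item If $\Omega$ is not empty, then $f\in H(G)$ belongs to the closure of $\cP(\Lambda)$ if and only if $f$ has a holomorphic extension to $\widetilde G$ whose restriction to $\Omega$ belongs to the closure of $\cP(\Lambda)$ in $H(\Omega)$.
\end{enumerate}
\end{theorem}

Thus the approximation problem in $G$ is reduced to the same problem in one convex domain, where it is well understood \cite{KT,Leo80}. For $\Delta=0$ we have $\Omega=\conv G$, in agreement with the classical convexity theorem for sequences of zero density \cite{Leo80}.

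Non-resonance is the typical case.

\begin{theorem}\label{T3}
Let $\Delta$ be any finite measure, and let $\Lambda$ be the Poisson process with intensity $dr\,d\Delta(\theta)$ in polar coordinates. Almost surely, $\Lambda$ has angular density $\Delta$ and is non-resonant. Hence, almost surely, Theorem \ref{T2} applies to $\Lambda$ for all $G$ at once.
\end{theorem}

In Section \ref{S3} we show that an admissible pair gives a maximum principle for $\cP(\Lambda)$. In Section \ref{S4} we construct an admissible pair from a function that vanishes on $\Lambda$, and prove Theorems \ref{T1} and \ref{T2}. Theorem \ref{T3} is proved in Section \ref{S5}. Section \ref{S6} treats particular cases. For almost universal positive exponents, it closes the gap between the two halves of the Leont'ev--Levin theorem, and strengthens the P\'olya--Bernstein theorem on singular points of Dirichlet series.

\section{Preliminaries}

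\subsection{Notation}
For a compact set $A$, we denote by $A_r$ its closed $r$-neighborhood, and by $\widehat A$ its polynomial hull, that is, the complement of the unbounded component of $\C\setminus A$. We put $\|f\|_A=\max_A|f|$. Note that $\widehat K\subset G$ for every compact $K\subset G$. The letter $M$ stands for various constants that do not depend on the function being estimated.

The notation $h_A$, $\Phi_A$ is used for every compact convex set $A$, possibly a segment or a point. With $h(\theta)=h_A(e^{i\theta})$, we put $\ell_A=h''+h$; for bodies this agrees with the definition above. We have
$$\Phi_{A_\eps}(\theta)=\Phi_A(\theta)+\eps e^{-i\theta},\qquad \ell_{A_\eps}=\ell_A+\eps\,d\theta .$$

\subsection{Entire functions of exponential type}
The following facts can be found in \cite[Chapters I--III]{Levin}. We denote the indicator of $F$ by $h_F$.

\begin{enumerate}[label={\bf\Alph*.}]
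\item (P\'olya.) If $F\not\equiv0$ has exponential type, then $h_F(\theta)=h_A(e^{i\theta})$, where the {\sf conjugate diagram} $A$ is the smallest compact convex set outside which the Borel transform $B(z)=\sum F^{(n)}(0)z^{-n-1}$ is holomorphic. For a contour surrounding $A$,
\begin{equation}\label{polya}
F(\lambda)=\frac1{2\pi i}\oint e^{\lambda z}B(z)\,dz .
\end{equation}

\item Define $\langle F,P\rangle$ for exponential polynomials $P$ by linearity from $\langle F,z^ke^{\lambda z}\rangle=F^{(k)}(\lambda)$, and put $g(\partial)P(z)=\langle g,P(z+\cdot)\rangle$. Then $\langle Fg,P\rangle=\langle F,g(\partial)P\rangle$. By \eqref{polya}, for every compact convex $A$,
$$|F(\lambda)|\le e^{h_A(\lambda)+\eps|\lambda|}\quad\Longrightarrow\quad|\langle F,P\rangle|\le M(A,\eps)\|P\|_{A_{2\eps}}.$$

\item (Levin--Pfluger.) Let $\Gamma$ have angular density $\Delta$, and let $\sum_{\gamma\in\Gamma,\,|\gamma|<r}1/\gamma$ have a finite limit. Then the canonical product $L$ of genus one with zeros $\Gamma$ has exponential type and completely regular growth, and $h_L''+h_L=2\pi\Delta$. On every ray inside an open sector free of zeros,
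$$\log|L(re^{i\theta})|=h_L(\theta)r+o(r).$$
Moreover, $h_{FL}=h_F+h_L$ for every $F\not\equiv0$ of exponential type.

\item In particular, Property C applies to the {\sf even product} $g(\lambda)=\prod_{\gamma\in\Gamma}(1-\lambda^2/\gamma^2)$ of any sequence $\Gamma$ with an angular density. If $\Gamma$ has density $D$, then $0\le h_g\le\pi D$. If $\Gamma$ is positive, then $h_g(\theta)=\pi D|\sin\theta|$.
\end{enumerate}

\subsection{Hidden points and windows}

\begin{lemma}\label{top}
Let $C$ be a convex body, $K$ a compact set, and $W$ the set of visible points.
\begin{enumerate}[label=(\roman*)]
\item $W$ is a union of components of $\partial C\setminus K$. Every hidden point outside $K$ is an interior point of $\widehat{C\cup K}$.
\item The set $K\cup W$ is compact, and $C\subset\widehat{K\cup W}$.
\item Suppose that {\rm(A1)} holds. Then the components of $W$ are open segments with endpoints in $K$; we call them {\sf windows}. Condition {\rm(A2)} holds if and only if $\ell_C\ge2\pi\Delta$ and $\ell_{C,K}\{\theta\}\ge2\pi\Delta\{\theta\}$ for every atom $\theta$ of $\Delta$.
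\end{enumerate}
\end{lemma}

\begin{proof}
Use polar coordinates centered inside $C$. Each $z\in\partial C\setminus K$ has a neighborhood $N$, disjoint from $K$, such that $N\setminus C$ is connected and every point of $N\cap\partial C$ is accessible from it. If $N\setminus C$ lies in the unbounded component of $\C\setminus(C\cup K)$, then all points of $N\cap\partial C$ are visible. Otherwise they are all hidden, and $N\subset\widehat{C\cup K}$. This proves (i) and the compactness of $K\cup W$.

A path that comes from infinity and avoids $K$ can first meet $C$ only at a visible point. This gives (ii).

An arc of $\partial C$ without extreme points lies inside a face. So under (A1) the components of $W$ are segments, and $\ell_C-\ell_{C,K}$ is purely atomic. This gives (iii).
\end{proof}

\begin{lemma}\label{thick}
Let $A$ be a compact convex set and $s\in\Phi_A(\theta)$. If $z=s+\eps e^{-i\theta}$ is visible for the pair $(A_\eps,K_\eps)$, then $s\notin K$, and the segment $(s,z]$ lies in the unbounded component of $\C\setminus(A\cup K)$.
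\end{lemma}

\begin{proof}
Since $\dist(z,K)>\eps$, the segment $[s,z]$ avoids $K$. It meets $A$ only at $s$, and $z$ is joined to infinity outside $A\cup K$.
\end{proof}

\begin{lemma}\label{Omega}
If $(C,K)$ is admissible, so is $(C_\eps,K_\eps)$. If $(C^1,K^1)$ and $(C^2,K^2)$ are admissible, so is $(\conv(C^1\cup C^2),K^1\cup K^2)$. Consequently, $\Omega$ is open and convex, and each compact subset of $\Omega$ lies in one of the bodies forming $\Omega$.
\end{lemma}

\begin{proof}
We use Lemma \ref{top}(iii). The first claim follows from Lemma \ref{thick}, because the extreme points of $C_\eps$ are the points $s+\eps e^{-i\theta}$ with $s$ an endpoint of $\Phi_C(\theta)$.

Now let $C=\conv(C^1\cup C^2)$. A point of $\partial C\cap\partial C^j$ that is hidden for $(C^j,K^j)$ is hidden for the new pair. Every extreme point of $C$ is extreme for $C^1$ or $C^2$, and $\Phi_C(\theta)$ contains one of the faces $\Phi_{C^j}(\theta)$. It remains to check that $\ell_C\ge2\pi\Delta$. On a short interval choose $u$ with $u''+u=2\pi\Delta$. The functions $h_{C^j}(e^{i\theta})-u(\theta)$ are trigonometrically convex there, hence so is their maximum $h_C(e^{i\theta})-u(\theta)$.
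\end{proof}

\section{A maximum principle for exponential polynomials}\label{S3}

\subsection{Formulation}
The aim of this section is the following estimate.

\begin{proposition}\label{P1}
Let $\Lambda$ be a non-resonant sequence with angular density $\Delta$, and let $(C,K)$ be admissible. For every $r>0$ there is $M$ such that
$$\|P\|_C\le M\|P\|_{K_r},\qquad P\in\cP(\Lambda).$$
\end{proposition}

The idea is that a bound for $P$ on $K$ and near $C$ improves itself to a larger neighborhood of $C$. At hidden points this follows from the usual maximum principle. At the windows it follows from the distribution of the exponents. The two-constants theorem then removes the bound near $C$ from the assumptions.

\subsection{Preparatory lemmas}
The first lemma is a form of Luntz's theorem (see \cite[Section 1]{K3}). We include the proof because we need to know where the added points lie.

\begin{lemma}\label{complete}
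Let $\Gamma$ have an angular density $\Delta_\Gamma$.
\begin{enumerate}[label=(\roman*)]
\item For every $\varphi$ there is a sequence $\Gamma^1$ on the rays $\arg\lambda=\varphi+k\pi/2$, with a density on each ray, such that $\Gamma\cup\Gamma^1$ satisfies the assumptions of Property {\rm C}. If $\int e^{i\theta}d\Delta_\Gamma=0$, then $\Gamma^1$ can be chosen with density zero.
\item Let $I$ be a convex body with $\ell_I\ge2\pi\Delta_\Gamma$. There is a function $L$ of exponential type and completely regular growth, with conjugate diagram $I$, that vanishes on $\Gamma$. Its other zeros are non-zero, and they lie on the coordinate axes or have arguments in the support of $\ell_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Adding arithmetic progressions on the four rays, we may assume that $\int e^{i\theta}d\Delta_\Gamma=0$. Then the sums of $1/\gamma$ over $2^k\le|\gamma|<t$ tend to zero as $k\to\infty$, uniformly in $t\le2^{k+1}$. Let $s_k$ be the sum for $t=2^{k+1}$. At the four points where the circle $|\lambda|=2^k$ meets the rays, we place $o(2^k)$ new terms whose reciprocals add up to $-s_k+O(2^{-k})$. The sums in Property C now converge.

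(ii) Add to $\Gamma$ a sequence with angular density $\ell_I/2\pi-\Delta_\Gamma$ and with arguments in the support of $\ell_I$. Since $\int e^{i\theta}d\ell_I=0$, we can apply (i) with $\varphi=0$ without changing the angular density. Multiply the canonical product by a suitable factor $e^{c\lambda}$.
\end{proof}

The second lemma separates the exponents inside a sector from the rest. It is a variant of the interpolation formulas used throughout \cite{Leo80}.

\begin{lemma}\label{cut}
Let $\Sigma$ be an open sector with vertex $0$, let $T$ be a compact set, and let $L$ be a function of exponential type whose conjugate diagram lies in a compact convex set $A$. Suppose that for some $c>0$ and all $z\in T$
\begin{equation}\label{cutcond}
|e^{\mu z}|\le Me^{-c|\mu|}|L(\mu)|\quad(\mu\in\partial\Sigma),\qquad \re\lambda z\le h_A(\lambda)\quad(\lambda\in\Sigma).
\end{equation}
For $z\in T$ and $\lambda\notin\partial\Sigma$ put
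$$J_z(\lambda)=\frac1{2\pi i}\int_{\partial\Sigma}\frac{e^{\mu z}\,d\mu}{L(\mu)(\mu-\lambda)},\qquad F_z(\lambda)=\mathbf 1_\Sigma(\lambda)e^{\lambda z}-L(\lambda)J_z(\lambda).$$
Then $F_z$ extends to an entire function, and for every $\eps>0$
\begin{equation}\label{cutest}
|\langle F_z,P\rangle|\le M_\eps\|P\|_{A_\eps},\qquad z\in T,
\end{equation}
for all exponential polynomials $P$. If $P\in\cP(\Gamma)$ and $L$ vanishes on $\Gamma$, then $\langle F_z,P\rangle=P_\Sigma(z)$, where $P_\Sigma$ is the part of $P$ with exponents in $\Sigma$.
\end{lemma}

\begin{proof}
The jump of $J_z$ across $\partial\Sigma$ equals $e^{\mu z}/L(\mu)$, so $F_z$ has no jump. At the origin $F_z$ grows at most logarithmically. Hence $F_z$ is entire.

The integral of $|\mu-\lambda|^{-1}$ with respect to the area of any unit disk is at most $2\pi$. By \eqref{cutcond}, the means of $|J_z|$ over unit disks are therefore uniformly bounded. The mean value inequality gives $|F_z(\lambda)|\le M_\eps e^{h_A(\lambda)+\eps|\lambda|/2}$, and \eqref{cutest} follows from Property B.

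Finally, $L$ has no zeros on $\partial\Sigma$. The function $F_z-e^{\lambda z}$ is divisible by $L$ in $\Sigma$, and $F_z$ is divisible by $L$ outside $\overline\Sigma$. This gives the last claim.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}
It suffices to prove the estimate with $K_{3r}$ in place of $K_r$. Let $Z$ be the compact set of visible points at distance at least $r/2$ from $K$. If $Z$ is empty, the estimate follows from Lemma \ref{top}(ii). Assume that it is not.

A window that meets $Z$ has length at least $r$, so there are finitely many such windows. They lie in faces $\Phi_j=\Phi_C(\theta_j)$, $j=1,\dots,p$, with distinct $\theta_j$. By Lemma \ref{top}(i),
\begin{equation}\label{Y}
Y:=\widehat{C\cup K_r}\quad\text{contains a neighborhood of}\quad C\setminus Z .
\end{equation}
The set $\Phi_j\setminus Z$ is relatively open in $\Phi_j$. It contains the hidden part of $\Phi_j$, and also some visible segments near the ends of a window. By (A2), its length is strictly greater than $2\pi\Delta\{\theta_j\}$. So we can choose a closed segment $\Phi_j'$ in the relative interior of $\Phi_j$, containing $Z\cap\Phi_j$ in its own relative interior, and a finite union of closed segments
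$$S_j\subset\Phi_j'\setminus Z,\qquad |S_j|>2\pi\Delta\{\theta_j\}.$$

\smallskip\noindent{\it Step 1. Removing a few exponents.}
Put $\tau=r/4$. If $\theta_j$ is an atom of $\Delta$, let $X_j'$ be a sequence given by condition (a) for the real set $\im(e^{i\theta_j}S_j)$, so that $e^{i\theta_j}X'_j\subset\Lambda$. Otherwise put $X_j'=\varnothing$. Let $\Lambda''$ consist of the terms of $\Lambda$ in the sectors $|\arg\lambda-\theta_j|<\delta$, except for the terms of $e^{i\theta_j}X_j'$. Put $\Lambda'=\Lambda\setminus\Lambda''$. We choose the sequences $X_j'$ and the number $\delta>0$ so that
\begin{itemize}
\item the directions $\theta_j\pm\delta$ are not atoms of $\Delta$;
\item the density of $\Lambda''$ is less than $\tau/\pi$;
\item $2\delta\operatorname{diam}C\le\tau$;
\item any two distinct directions among all $\theta_j$ and $\theta_j+\pi$ are more than $3\delta$ apart.
\end{itemize}
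Both $\Lambda'$ and $\Lambda''$ have angular densities. Let $\Delta'$ be that of $\Lambda'$.

\smallskip\noindent{\it Step 2. The estimate for $Q\in\cP(\Lambda')$.}
Consider the arcs of $\partial C$ that correspond to the open intervals of directions $(\theta_j-\delta,\theta_j)$ and $(\theta_j,\theta_j+\delta)$. Replace each of them by its chord. We obtain a convex body $I\subset C$ that contains all the faces $\Phi_j$. The measure $\ell_I$ equals $\ell_C$ outside these intervals, and is carried by at most one point in each of them. Hence $\ell_I\ge2\pi\Delta'$. Let $L$ be given by Lemma \ref{complete}(ii) for $\Lambda'$ and $I$. Choose $\delta'\in(0,\delta)$ so small that $L$ has no zeros with $0<|\arg\lambda-\theta_j|<2\delta'$.

Put
$$R_j(\eta)=\{s+te^{-i\theta_j}:\ s\in\Phi_j',\ 0\le t\le\eta\}.$$
Let $d>0$ be the least of the distances from $\Phi'_j$ to the endpoints of $\Phi_j$, $j=1,\dots,p$. Fix $\eta\in(0,\frac12d\sin\delta')$ so small that $S_j+\eta e^{-i\theta_j}\subset Y$ for all $j$; this is possible by \eqref{Y}. For $z=s+te^{-i\theta_j}\in R_j(\eta)$ and $\lambda=e^{i(\theta_j+\psi)}$ we have
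$$\re\lambda z\le h_{\Phi_j}(\lambda)-d|\sin\psi|+t\cos\psi .$$
The right-hand side is at most $h_I(\lambda)$ for $\delta'\le|\psi|\le\pi$, and at most $h_I(\lambda)-\frac12d\sin\delta'$ for $|\psi|=\delta'$. In view of Property C, Lemma \ref{cut} applies with
$$\Sigma=\{\lambda:|\arg\lambda-\theta_j|>\delta'\},\qquad T=R_j(\eta),\qquad A=C.$$
Let $Q_j$ be the part of $Q$ with exponents in $e^{i\theta_j}X_j'$. Then $Q_\Sigma=Q-Q_j$, and for every $\eps>0$
\begin{equation}\label{rest}
\|Q-Q_j\|_{R_j(\eta)}\le M_\eps\|Q\|_{C_\eps}.
\end{equation}

Put $N_\eps=\|Q\|_{C_\eps}+\|Q\|_{K_r}$. The maximum principle gives $\|Q\|_Y\le N_\eps$. By \eqref{rest}, $|Q_j|\le M_\eps N_\eps$ on $S_j+\eta e^{-i\theta_j}$. Write
$$Q_j(z)=\sum_{x\in X_j'}a_x\exp\bigl(x(ze^{i\theta_j}-h_C(e^{i\theta_j})-\eta)\bigr).$$
Condition (a) gives $|a_x|\le M_\eps N_\eps$. Since $\sum_{x\in X_j'} e^{-x\eta/2}<\infty$, we get $|Q_j|\le M_\eps N_\eps$ on $R_j(\eta/2)$. Using \eqref{rest} again, we conclude that $|Q|\le M_\eps N_\eps$ on
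$$V=Y\cup R_1(\eta/2)\cup\dots\cup R_p(\eta/2).$$
The set $V$ is a neighborhood of $C$ and does not depend on $\eps$. Fix $\eps$ with $C_{2\eps}\subset V$. Then
\begin{equation}\label{elliptic}
\|Q\|_{C_{2\eps}}\le M\bigl(\|Q\|_{C_\eps}+\|Q\|_{K_r}\bigr).
\end{equation}

The endpoints of a window lie in $K\cap C$, so $K_r\cap C$ contains a disk. By the two-constants theorem, there is $\alpha\in(0,1)$, independent of $Q$, such that
$$\|Q\|_{C_\eps}\le\|Q\|_{K_r}^{\alpha}\|Q\|_{C_{2\eps}}^{1-\alpha}.$$
Together with \eqref{elliptic}, this gives $\|Q\|_C\le M\|Q\|_{K_r}$. As $\cP(\Lambda')$ is translation invariant, we obtain
\begin{equation}\label{Qest}
\|Q\|_{C_r}\le M\|Q\|_{K_{2r}},\qquad Q\in\cP(\Lambda').
\end{equation}

\smallskip\noindent{\it Step 3. Restoring the removed exponents.}
Let $g$ be the even product of $\Lambda''$. Its type is less than $\tau$. If $P\in\cP(\Lambda)$, then $g(\partial)P\in\cP(\Lambda')$. By \eqref{Qest} and Property B,
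\begin{equation}\label{gP}
\|g(\partial)P\|_{C_r}\le M\|P\|_{K_{3r}}.
\end{equation}

Let $T\subset\Phi_j$ be the closure of a window that meets $Z$. The line $\mathfrak l=e^{i(\theta_j+2\delta)}\R$ divides the plane into two half-planes $\Sigma^\pm$. The direction of $T$ is $ie^{-i\theta_j}$, and $2\delta|T|\le\tau$. Hence the endpoints $a^\pm\in K$ of $T$ can be labeled so that
$$\re\lambda(z-a^\pm)\le\tau|\lambda|,\qquad z\in T,\quad \lambda\in\overline{\Sigma^\pm}.$$
By the choice of $\delta$, both rays of $\mathfrak l$ lie inside sectors free of zeros of $g$. Properties C and D give $|g(\mu)|\ge M^{-1}e^{-\tau|\mu|/2}$ on $\mathfrak l$. Put
$$g_1(\lambda)=\cosh\bigl(2\tau\lambda e^{-i(\theta_j+2\delta)}\bigr),\qquad L^\pm(\lambda)=g(\lambda)g_1(\lambda)e^{\lambda a^\pm}.$$
Since $|g_1(\mu)|\ge\frac12e^{2\tau|\mu|}$ on $\mathfrak l$, Lemma \ref{cut} applies to $\Sigma^\pm$, $T$, $L^\pm$ and the closed disk of radius $3\tau$ centered at $a^\pm$. For the resulting functions $F_z^\pm$ and $J_z^\pm$ we have
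$$e^{\lambda z}=F_z^++F_z^-+gU_z,\qquad U_z=g_1\cdot\bigl(e^{\lambda a^+}J_z^++e^{\lambda a^-}J_z^-\bigr).$$
The second formula shows that $U_z$ is holomorphic off $\mathfrak l$. The first shows that it is holomorphic near $\mathfrak l$, where $g\ne0$. As in the proof of Lemma \ref{cut}, the mean value inequality gives $|U_z(\lambda)|\le Me^{h_T(\lambda)+2\tau|\lambda|}$. Therefore, by \eqref{cutest}, Property B and \eqref{gP},
$$|P(z)|=\bigl|\langle F_z^+,P\rangle+\langle F_z^-,P\rangle+\langle U_z,g(\partial)P\rangle\bigr|\le M\|P\|_{K_{3r}},\qquad z\in T.$$

The windows that do not meet $Z$ lie in $K_r$. So $|P|\le M\|P\|_{K_{3r}}$ on $K\cup W$, and Lemma \ref{top}(ii) finishes the proof. \qed

\section{Construction of an admissible pair}\label{S4}

\begin{proposition}\label{P2}
Let $\Lambda$ be a non-resonant sequence with angular density $\Delta$. Let $F\not\equiv0$ vanish on $\Lambda$ and be the Laplace transform of a measure $\nu$ on a compact set $K$. If $A$ is the conjugate diagram of $F$, then $(A_\eps,K_\eps)$ is admissible for every $\eps>0$.
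\end{proposition}

We check the conditions of Lemma \ref{top}(iii) one by one.

\subsection{Extreme points}\label{ext}
Let $B$ be the Borel transform of $F$. In the unbounded component of $\C\setminus(A\cup K)$ it coincides with the Cauchy transform $\int(z-t)^{-1}d\nu(t)$, which is holomorphic outside $K$. By Lemma \ref{thick}, we get the following.
\begin{quote}
If $s\in\Phi_A(\theta)$ and $s+\eps e^{-i\theta}$ is visible, then $B$ continues analytically from the half-plane $\re(ze^{i\theta})>h_F(\theta)$ to a neighborhood of $s$.
\end{quote}
Such a point $s$ is not extreme for $A$. Indeed, an extreme point has arbitrarily small open neighborhoods $N$ with $N\setminus A$ connected. So $B$ would be holomorphic outside the convex hull of $A\setminus N$, contrary to Property A. Every extreme point of $A_\eps$ has the form $s+\eps e^{-i\theta}$ with $s\in\Phi_A(\theta)$ extreme for $A$. Hence (A1) holds.

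\subsection{Lower bound for the length measure}\label{len}
Choose $\varphi$ so that the directions $\varphi+k\pi/2$ are not atoms of $\Delta$, and apply Lemma \ref{complete}(i) to $\Lambda$. Let $L$ be the canonical product of $\Lambda\cup\Gamma^1$, and let $g$ be the even product of $\Gamma^1$. The quotient $Fg/L$ is entire, and hence of exponential type. By Property C,
$$h_F+h_g=h_L+h_{Fg/L}.$$
Therefore $\ell_A+(h_g''+h_g)\ge2\pi\Delta$. The measure $h_g''+h_g$ is carried by four directions of $\Delta$-measure zero. Thus $\ell_{A_\eps}\ge\ell_A\ge2\pi\Delta$.

\subsection{Lower bound for the hidden part of a face}
Let $\theta$ be an atom of $\Delta$, of mass $D$. After a rotation and a translation, we may assume that $\theta=0$ and $h_F(0)=0$. Then $F$ vanishes on an almost universal sequence $X$ of density $D$. The compact set
$$E=\{y\in\R:\ iy\in A,\ \ iy+\eps\text{ is hidden}\}$$
has length $\ell_{A_\eps,K_\eps}\{0\}$. Suppose that $|E|<2\pi D$.

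Choose a finite union $S$ of closed intervals containing $E$ in its interior, and $\gamma>0$, so that $S^*=S+[-2\gamma,2\gamma]$ has length less than $2\pi D$. Let $X''$ be given by condition (b) for $S^*$, with density less than $\gamma/2\pi$. Let $g$ be the even product of $X''$. The function $F_1=Fg$ vanishes on $X\cup X''$, and $h_{F_1}(0)=0$ by Properties C and D. We shall show that $F_1$ decays exponentially on the positive ray, which is a contradiction.

Write $z=u+iv$. By Subsection \ref{ext}, the function $B$ continues from the right half-plane across every point $iy$ with $y\notin E$. By compactness, there is $\eta>0$ such that it continues to a neighborhood of $\{u\ge-\eta,\ v\notin\operatorname{int}S\}$. In \eqref{polya}, take a large rectangle whose right side lies on the line $u=\kappa$, where $\kappa>0$ is small. Move the parts of this side with $v\notin\operatorname{int}S$ to the line $u=-\eta$. The resulting contour lies in
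$$\{u\le-\eta\}\cup\{u\le\kappa,\ v\in S\}.$$
The conjugate diagram of $g$ lies in $i[-\gamma/2,\gamma/2]$. Taking a convolution, we see that for all small $\kappa$ the function $F_1$ is the Laplace transform of a measure $\nu_\kappa$ supported in
\begin{equation}\label{supp}
\{|z|\le R\}\cap\Bigl(\{u\le-\eta/2\}\cup\{u\le2\kappa,\ \dist(v,S)\le\gamma\}\Bigr),
\end{equation}
where $R$ does not depend on $\kappa$. Put $b=1/(2R)$ and fix $\kappa\le b\gamma^2/12$.

For $t>0$ consider
$$f_t(x)=F_1(x)\exp\Bigl(-\frac{(x-t)^2}{4bt}\Bigr),\qquad x\in\R .$$
Its Fourier transform is
$$\widehat f_t(y)=\int_\R f_t(x)e^{-ixy}dx=\sqrt{4\pi bt}\int e^{t(z-iy)+bt(z-iy)^2}d\nu_\kappa(z).$$
The real part of the exponent equals $t\bigl(u+bu^2-b(v-y)^2\bigr)$. On the first part of \eqref{supp} we have $u+bu^2\le-\eta/4$. On the second part we have $u+bu^2\le3\kappa$, and $|v-y|\ge\gamma$ whenever $y\notin S^*$. Put $c=\frac14\min(\eta,b\gamma^2)$. In both cases,
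$$u+bu^2-b(v-y)^2\le-c-\tfrac b2(v-y)^2,\qquad y\notin S^*.$$
Hence $\int_{\R\setminus S^*}|\widehat f_t|\le Me^{-ct}$, with $M$ independent of $t$. Thus $f_t$ differs by at most $Me^{-ct}$, uniformly on $\R$, from a bounded function with spectrum in $S^*$.

The function $f_t$ vanishes on $X\cup X''$. For $x\le0$, the bound $|F_1(x)|\le Me^{R|x|}$ gives $|f_t(x)|\le Me^{-t/(4b)}$. Condition (b) now yields
$$|F_1(t)|=|f_t(t)|\le M\bigl(e^{-ct}+e^{-t/(4b)}\bigr),$$
which contradicts $h_{F_1}(0)=0$. Proposition \ref{P2} is proved. \qed

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
If $\Lambda$ is incomplete in $G$, then $\Omega\ne\varnothing$ by Proposition \ref{P2}.

Now let $\Omega\ne\varnothing$, and let $P_n\in\cP(\Lambda)$ converge to $f$ in $H(G)$. By Proposition \ref{P1} and Lemma \ref{Omega}, the sequence $P_n$ converges locally uniformly in $G\cup\Omega$. By the maximum principle, it does so in the open set $\widetilde G$. This proves the necessity in part (2) of Theorem \ref{T2}.

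Take an admissible pair $(C,K)$ with $K\subset G$. The body $C$ meets $G$: either it has a window, or $C\subset\widehat K$. By Lemma \ref{complete}(ii), there is a function $L$ with conjugate diagram $C$ that vanishes on $\Lambda$. Choose $\lambda_0$ with $L(\lambda_0)\ne0$. If $P_n\to e^{\lambda_0z}$ in $H(G)$, then the same is true in $H(\Omega)$. Property B then gives $0=\langle L,P_n\rangle\to L(\lambda_0)$, which is impossible. So $\Lambda$ is incomplete. This proves part (1), and Theorem \ref{T1} follows by Lemma \ref{top}(iii).

Finally, let $f\in H(\widetilde G)$, and let $f|_\Omega$ belong to the closure of $\cP(\Lambda)$ in $H(\Omega)$. Let $\nu$ be a measure with compact support in $G$ that annihilates $\cP(\Lambda)$. We have to show that $\int f\,d\nu=0$. By Proposition \ref{P2} and \eqref{polya}, there is a measure $\nu_1$ with compact support in $\Omega$ and the same Laplace transform as $\nu$. (If this transform is zero, take $\nu_1=0$.) Then $\nu_1$ annihilates $\cP(\Lambda)$, and so $\int f\,d\nu_1=0$. The measure $\nu-\nu_1$ annihilates polynomials, and the polynomial hull of its support lies in $\widetilde G$. By Runge's theorem, $\int f\,d\nu=\int f\,d\nu_1=0$. \qed

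\begin{rem}\label{any}
Subsections \ref{ext} and \ref{len} do not use non-resonance. So the condition of Theorem \ref{T1} is necessary for the incompleteness of every sequence with an angular density. Section \ref{S3} uses non-resonance only at those atoms $\theta$ for which $\Phi_C(\theta)$ contains a window. If there are no such atoms, the condition is also sufficient for every sequence.
\end{rem}

\section{Random sequences}\label{S5}

We now prove Theorem \ref{T3}. The existence of the angular density follows from the law of large numbers. There are at most countably many atoms, and on the ray of each atom $\Lambda$ is a Poisson process of constant intensity. So it suffices to prove the following.

\begin{proposition}
Let $\Pi$ be a Poisson process of intensity $D>0$ on $\R$. Then $X=\Pi\cap(0,\infty)$ is almost universal with probability one.
\end{proposition}

\begin{proof}
By monotonicity in $S$, it is enough to consider sets $S$ with rational endpoints. So we may fix $S$. Put $e_t(y)=e^{ity}\in L^2(S)$, and let $V(\Pi)$ be the closed span of $\{e_x:x\in\Pi\}$. Plancherel's theorem gives
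\begin{equation}\label{planch}
\int_\R|(u,e_t)|^2dt=2\pi\|u\|^2,\qquad u\in L^2(S).
\end{equation}
A shift of $\Pi$ acts on $V(\Pi)$ as a unitary multiplication operator. By ergodicity, the event $V(\Pi)\ne L^2(S)$ has probability $0$ or $1$. The first two steps are a stationary form of Landau's dimension count \cite{La2}. For the facts on Poisson processes, see \cite{LP}.

\smallskip\noindent{\it Step 1. If $|S|>2\pi D$, then $V(\Pi)\ne L^2(S)$ almost surely.}
Let $p_J$ be the orthogonal projection onto the span of $\{e_x:x\in\Pi\cap J\}$. By \eqref{planch},
$$\int_\R\|p_{[-R,R]}e_t\|^2dt=2\pi\,\#(\Pi\cap[-R,R]).$$
For $|t|\le R-R_0$, the integrand is at least $\|p_{[t-R_0,t+R_0]}e_t\|^2$. Take expectations and let $R\to\infty$, and then $R_0\to\infty$. We get
$$\mathbb E\|p_\R e_0\|^2\le2\pi D<|S|=\|e_0\|^2 .$$
So $V(\Pi)\ne L^2(S)$ with positive probability, and hence almost surely.

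\smallskip\noindent{\it Step 2. If $V(\Pi)\ne L^2(S)$ almost surely, then {\rm(a)} holds and $|S|\ge2\pi D$.}
If $0\ne u\perp V(\Pi)$, then $(e_t,u)$ is a non-zero entire function of $t$. Hence $e_t\notin V(\Pi)$ for almost all $t$. By stationarity, $\dist(e_0,V(\Pi))>0$ almost surely. By the Mecke formula and the ergodic theorem, the sequence
$$X'=\{x\in X:\ \dist(e_x,V(\Pi\setminus\{x\}))>\gamma\}$$
almost surely has density $D\cdot\mathbb P\{\dist(e_0,V(\Pi))>\gamma\}$. This tends to $D$ as $\gamma\to0$. The inequality in (a) holds for $X'$ with $M=|S|^{1/2}/\gamma$.

The Mecke formula also shows that, almost surely, $e_x\notin V(\Pi\setminus\{x\})$ for all $x\in\Pi$. Let $u_x$ be the normalized component of $e_x$ orthogonal to all $e_{x'}$ with $x'\in\Pi$, $x'<x$. The vectors $u_x$ are orthonormal. Use Bessel's inequality, then stationarity (after dividing $\R$ into unit intervals), and then \eqref{planch}:
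$$|S|\ge\mathbb E\int_0^1\sum_{x\in\Pi}|(u_x,e_t)|^2dt=\mathbb E\sum_{x\in\Pi\cap[0,1)}\int_\R|(u_x,e_t)|^2dt=2\pi D .$$

\smallskip\noindent{\it Step 3. If $|S|<2\pi D$, then {\rm(b)} holds.}
Let $\mathcal B$ be the space of bounded functions with spectrum in $S$. Choose $\gamma>0$ so that $S_1=S+[-\gamma,\gamma]$ has length less than $2\pi D$. By Step 2, the exponentials $e_x$, $x\in\Pi$, are almost surely complete in $L^2(S_1)$. Multiplying by $(\sin\gamma x)/x$, we see that no non-zero $f\in\mathcal B$ vanishes on $\Pi$.

Call an integer $k$ {\sf $N$-good} if
$$\max_{[k,k+1]}|f|\le\tfrac12\sup_\R|f|+N\max_{\Pi\cap[k-N,k+N]}|f|\qquad\text{for all }f\in\mathcal B .$$
(The maximum over the empty set is zero.) Almost surely, $0$ is $N$-good for all large $N$. Otherwise, a normal family argument would give a non-zero $f\in\mathcal B$ vanishing on $\Pi$. So the probability $q_N$ that $0$ is not $N$-good tends to zero.

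Fix an integer $m\ge2\max_{y\in S}|y|$. Let $X''$ consist of the points $k+j/m$, $1\le j\le m$, where $k\ge0$ is not $N$-good. By the ergodic theorem, $X''$ has density $mq_N$, which is as small as we wish. For each of these $k$, Bernstein's inequality gives
$$\max_{[k,k+1]}|f|\le\tfrac12\sup_\R|f|+\sup_{X''}|f|.$$
Combining the two estimates, we obtain (b) with $M=2N$.
\end{proof}

\begin{rem}
There are also deterministic examples. The universal sampling and interpolation sets of Olevskii and Ulanovskii \cite{OU} and the simple quasicrystals of Matei and Meyer \cite{MM} have almost universal positive parts, with $X'=X$ and $X''=\varnothing$.
\end{rem}

\section{Particular cases and examples}\label{S6}

\subsection{An example with uniform angular density}

\begin{example}\label{stadium}
Let $\Delta=d\theta/2\pi$, so that the associated convex set is the unit disk. Let $C=\{|z|\le1\}+[-1,1]$. Its upper face is $T=[-1+i,1+i]$, and $\ell_C\ge2\pi\Delta$. Let $K$ be any Jordan arc that joins the ends of $T$ and, together with $T$, bounds a Jordan domain containing the interior of $C$. All extreme points of $C$ are hidden by $K$.

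By Theorem \ref{T1}, every sequence with angular density $\Delta$ is incomplete in every simply connected neighborhood $G$ of $K$, however thin. By Theorem \ref{T2}, all limits of exponential polynomials in $G$ extend to the whole Jordan domain. Here $G$ need not contain a unit disk, and it may meet $C$ only near the two ends of $T$.
\end{example}

\subsection{Positive exponents}
For a compact set $K$ and $x\in\R$, let $E_K(x)$ be the set of points of the line $\re z=x$ that cannot be joined to infinity in $\{\re z\ge x\}\setminus K$. This set is compact, and its boundary points in the line belong to $K$. Define the {\sf hidden width} of $G$ by
$$w_G(x)=\sup_{K\subset G}|E_K(x)|.$$
It lies between the length and the diameter of the section $G\cap\{\re z=x\}$.

\begin{corollary}\label{pos}
An almost universal sequence of density $D$ is complete in $G$ if and only if $w_G(x)\le2\pi D$ for all $x\in\R$.
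\end{corollary}

\begin{proof}
Let $(C,K)$ be admissible for $D\delta_0$, and let $\Phi_C(0)$ lie on the line $\re z=x$. The hidden points of this face belong to $E_K(x)$, so $|E_K(x)|\ge2\pi D$. The top point of $E_K(x)$ is in $K$. Hence $|E_{K_\eps}(x)|>2\pi D$, and $w_G(x)>2\pi D$.

Conversely, let $|E_K(x)|>2\pi D$, and put $A=\conv E_K(x)$. The ends of $A$ are in $K$, so $(A_\eps,K_\eps)$ satisfies (A1). Let $s\in A$, and suppose that $s+\eps$ is visible. By Lemma \ref{thick}, there is a path from $s$ to infinity that starts to the right, avoids $K$, and does not return to $A$. Either it stays to the right of the line, or it first returns to the line at a point outside $A$, and hence outside $E_K(x)$. In both cases $s\notin E_K(x)$. Thus $\ell_{A_\eps,K_\eps}\{0\}\ge|E_K(x)|$, and the pair is admissible.
\end{proof}

\begin{example}\label{resonance}
Let $G$ be the open $\eps$-neighborhood, $\eps<1/2$, of the broken line with vertices $i\pi$, $-\pi$, $-i\pi$. It opens to the right, and $w_G\le4\sqrt2\,\eps<2\pi$. So every almost universal sequence of density $1$ is complete in $G$. On the other hand, $\mathbb N$ is incomplete in $G$, since it is annihilated by $\delta_{i\pi}-\delta_{-i\pi}$. Hence the non-resonance assumption in Theorem \ref{T2} cannot be dropped.

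The mirror image $-G$ behaves differently. Take for $K$ the reflected broken line, and put $A=[-i\pi,i\pi]$. For small $r$, the right face of $A_r$ is hidden by $K_r$, and so are the extreme points. By Remark \ref{any}, every positive sequence of density $1$ is incomplete in $-G$.
\end{example}

\subsection{Singular points of Dirichlet series}
Let $X$ be a positive sequence of density $D$. Let $f(z)=\sum_{x\in X}a_xe^{xz}$ converge in some left half-plane, and let $\{\re z<0\}$ be the largest left half-plane to which $f$ continues analytically. By the P\'olya--Bernstein theorem \cite{Ber}, every segment of the imaginary axis longer than $2\pi D$ contains a singular point of $f$. For $X=\mathbb N$, the regular points may still have full measure. For typical exponents, the bound $2\pi D$ applies to all regular intervals together.

\begin{corollary}
Let $X$ be almost universal. Then, for every choice of the coefficients as above, the regular points of $f$ on the imaginary axis have total length at most $2\pi D$.
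\end{corollary}

\begin{proof}
Suppose not. Then there is a finite union $K$ of closed segments of regular points with $|K|>2\pi D$. For small $\eps$, the function $f$ is holomorphic in a neighborhood of $\{\re z<0\}\cup K_{3\eps}$. With $A=\conv K$, the pair $(A_\eps,K_\eps)$ is admissible. By Proposition \ref{P1} and the Hahn--Banach theorem, for each $z\in A$ there is a measure $\nu_z$ on $K_{2\eps}$ such that $P(z)=\int P\,d\nu_z$ for all $P\in\cP(X)$. Apply this to translates of the partial sums of $f$. When $\re\zeta$ is large and negative, we get
$$f(z+\zeta)=\int f(t+\zeta)\,d\nu_z(t).$$
The right-hand side is holomorphic in the $\eps$-neighborhood of $(-\infty,0]$. So every point of $A$ is regular. Since $|A|>2\pi D$, this contradicts the P\'olya--Bernstein theorem.
\end{proof}

\end{document}
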